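\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\W}{\ensuremath{\mathrm{W}}}
\newcommand{\MY}{\ensuremath{\mathrm{MY}}}
\newcommand{\cc}{\mathrm{cc}}

\title{The Epsilon Calculus and Cut Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sequent calculi for Hilbert's $\eps$-calculus have been proposed by Wessels
and by Mints and Yasuhara. The published cut-elimination proof for the first
is faulty, the second was shown cut-free complete by a semantic argument, and
Zach has asked for a syntactic procedure. The paper gives a stepwise procedure
for both calculi, and for the second also with identity. Without identity, the
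resulting derivations contain no $\eps$-matrices foreign to the end-sequent,
and hyperexponential growth is both sufficient and necessary to achieve this.
If foreign matrices are tolerated, cuts can be removed at a cost which is
linear in the size of the derivation and exponential only in the end-sequent.
\end{abstract}

\section{Introduction}

Hilbert's $\eps$-calculus \cite{HB,Leisenring} replaces quantifiers by terms.
To each formula $A(a)$ there corresponds a term $\eps_xA(x)$, and the only
principles assumed beyond propositional logic are the \emph{critical formulas}
\[
  A(t)\to A(\eps_xA(x)).
\]
One may then read $A(\eps_xA(x))$ as $\exists x\,A(x)$, and
$A(\eps_x\lnot A(x))$ as $\forall x\,A(x)$.

The proof theory of the calculus was developed for axiomatic systems, and has
been difficult to transfer to sequents. The sequent calculi of Maehara
\cite{Maehara} and Leisenring \cite{Leisenring} are incomplete without cut.
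Wessels \cite{Wessels} introduced a rule with an eigenvariable and claimed cut
elimination for it, but her argument depends on a false lemma. Mints suggested
a variant of the rule, and Yasuhara \cite{Yasuhara} showed semantically that
the resulting calculus is complete without cut. This history is surveyed by
Zach \cite{Zach}, whose formulation of the rules we follow. He poses the
problem of proving cut elimination for the Mints--Yasuhara system by successive
transformations of derivations, or of finding a comparably simple calculus for
which this can be done. The usual methods meet the following obstacle. The
rule for an $\eps$-term may be applied only if the term occurs in the
conclusion, and permuting a cut upward can remove its last occurrence. (For
cut elimination and speed-up in other formulations of the $\eps$-calculus, see
Mints \cite{Mints} and Baaz, Leitsch and Loli\'c \cite{BLL,BL}.)

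This paper solves Zach's problem, and shows that Wessels's theorem is true as
well. The procedure does not take cuts one at a time. It takes $\eps$-terms
one at a time, in an order of the kind used by Hilbert and Bernays
\cite{HB}. A term which occurs in the current sequent is discharged by
applications of the $\eps$-rule. A term which does not is substituted away, as
in their proof of the first $\eps$-theorem. Every step is an explicit
operation on a subderivation, and the cuts left at the end are propositional.

We prove the cut-elimination theorem in Section~\ref{s:cut}. The derivations
it yields are \emph{pure}: up to their parameters, the $\eps$-terms in them
come from the end-sequent. The number of their $\eps$-inferences has a
hyperexponential bound which depends only on the number of $\eps$-inferences
in the given derivation. In Section~\ref{s:lower} we show that no elementary
bound is possible for pure derivations. Section~\ref{s:short} shows that this
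cost is due to purity and not to the absence of cuts: a derivation of size $N$
of a sequent with $\ell$ logical symbols can be replaced by a cut-free one of
size $O(\ell N)+2^{O(\ell)}$. In Section~\ref{s:id} we extend cut elimination
to the Mints--Yasuhara system with identity.

We consider classical logic only, and do not assume the axiom of
extensionality for $\eps$. Until Section~\ref{s:id}, there are no axioms for
identity.

\section{The Epsilon Calculus: Terms and Matrices}

The language has free variables $a,b,z,\dots$, bound variables $x,y,\dots$,
function and predicate symbols, and the connectives $\lnot,\land,\lor$. We
write $A\to B$ for $\lnot A\lor B$. If $A(a)$ is a formula in which $a$
occurs, then $\eps_xA(x)$ is a term, called an \emph{$\eps$-term}. In a term
or formula every bound variable is in the scope of an $\eps$ which binds it.
Expressions which differ only in the names of bound variables are identified.
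A term \emph{occurs} in an expression if it is a subterm of it, possibly
inside an $\eps$-term.

\begin{definition}
A \emph{matrix} is an $\eps$-term whose proper subterms are all free
variables, each occurring once. Matrices which differ only in the names of
these variables are identified. We write a matrix as $g(a_1,\dots,a_n)$,
listing the variables from left to right.
\end{definition}

Every $\eps$-term is uniquely of the form $g(\bar s)$ with $g$ a matrix: the
$\bar s$ are the occurrences of its maximal proper subterms. Conversely, for
any terms $\bar t$, the maximal proper subterms of $g(\bar t)$ are the
displayed ones. We may therefore read terms as ordinary first-order terms in a
language with one additional function symbol for each matrix. Subterms and
substitution keep their meaning under this reading, which goes back to
\cite{HB}. We call $g(\bar s)$ a \emph{$g$-term}.

\begin{definition}
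Let $g(\bar a)=\eps_xA_g(x,\bar a)$ be a matrix. A matrix $h$ is
\emph{subordinate} to $g$ if an $h$-term occurs in the formula
$A_g(a_0,\bar a)$. The \emph{weight} of a matrix is the number of occurrences
of $\eps$ in it.
\end{definition}

A matrix subordinate to $g$ has smaller weight than $g$. The critical formula
for the term $g(\bar s)$ and the \emph{witness} $t$ is obtained by substituting
$t,\bar s$ for $a_0,\bar a$ in
\begin{equation}\label{e:crit}
  A_g(a_0,\bar a)\to A_g(g(\bar a),\bar a).
\end{equation}

\begin{example}\label{ex:sub}
The term $e=\eps_xP(x,\eps_yQ(x,y),f(b))$ is $g(f(b))$, where
$g(a_1)=\eps_xP(x,\eps_yQ(x,y),a_1)$. The matrix $h(a_1)=\eps_yQ(a_1,y)$ is
subordinate to $g$, and the critical formulas for $e$ are
\[
  P(t,h(t),f(b))\to P(e,h(e),f(b)).
\]
If we replace $f(b)$ by another term, the result is again a critical formula.
If we replace $h(e)$, in general it is not.
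\end{example}

\section{Sequent Calculi for the Epsilon Calculus}

A \emph{sequent} is a finite set of formulas, read as a disjunction. The
\emph{logical axioms} are the sequents $\Gamma,A,\lnot A$. The
\emph{propositional rules} are
\[
\frac{\Gamma,A}{\Gamma,\lnot\lnot A}\qquad
\frac{\Gamma,A,B}{\Gamma,A\lor B}\qquad
\frac{\Gamma,\lnot A,\lnot B}{\Gamma,\lnot(A\land B)}\qquad
\frac{\Gamma,A\quad\Gamma,B}{\Gamma,A\land B}\qquad
\frac{\Gamma,\lnot A\quad\Gamma,\lnot B}{\Gamma,\lnot(A\lor B)}
\]
together with \emph{weakening} and \emph{cut},
\[
\frac{\Gamma}{\Gamma,\Delta}\qquad\qquad
\frac{\Gamma,C\quad\Gamma,\lnot C}{\Gamma}.
\]
Derivations are finite trees, and their \emph{size} is the number of nodes. We
use two standard facts about the propositional calculus \cite{TS}. Gentzen's
reductions remove all cuts without introducing new atomic formulas. A
tautological sequent with $m$ occurrences of connectives has a cut-free
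derivation of size $2^{O(m)}$.

\begin{definition}
Let $e=\eps_xA(x)$. Wessels's calculus \W{} and the Mints--Yasuhara calculus
\MY{} add to the propositional calculus the rules $\eps_0$ and $\eps_1$,
respectively:
\[
\frac{\Gamma,\Delta(z),\lnot A(z)\qquad\Gamma,A(t)}{\Gamma,\Delta(e)}\;\eps_0
\qquad\quad
\frac{\Gamma,\Delta(e),\lnot A(e)\qquad\Gamma,A(t)}{\Gamma,\Delta(e)}\;\eps_1
\]
Here $z$ must occur in $\Delta(z)$, so that $e$ occurs in the conclusion. In
$\eps_0$, the variable $z$ must not occur in the conclusion. An application of
either rule is an \emph{$\eps$-inference}.
\end{definition}

As sequents are sets, $\Gamma$ may include $\Delta(e)$. In intermediate stages
of the procedure we use derivations of a special shape, which are essentially
those of Maehara's calculus.

\begin{definition}
A \emph{critical axiom} is a sequent $\Gamma,\lnot A(t),A(e)$ with
$e=\eps_xA(x)$, labelled by the \emph{critical pair} $(e,t)$. A \emph{block}
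is a derivation from logical and critical axioms by propositional rules,
including weakening and cut. If $(g(\bar s),t)$ is a critical pair of a block
$\pi$, then the term $g(\bar s)$ and the matrix $g$ are \emph{critical} in
$\pi$. We write $\cc(\pi)$ for the number of distinct critical pairs of $\pi$.
\end{definition}

\begin{lemma}\label{l:block}\leavevmode
\begin{enumerate}
\item[(a)] In \W{} and in \MY, every critical axiom follows from two logical
axioms by one $\eps$-inference. Hence a block may be regarded as a derivation
in either calculus.
\item[(b)] A derivation in \W{} or \MY{} of size $N$ with $k$
$\eps$-inferences can be rewritten as a block $\pi$ of size $O(N)$ with the
same end-sequent, with $\cc(\pi)\le k$, and with no new matrices.
\item[(c)] A cut-free derivation in \W{} can be rewritten as a cut-free
derivation in \MY{} with the same end-sequent and size.
\end{enumerate}
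\end{lemma}

\begin{proof}
(a) Take $\Delta(z)=\{A(z)\}$ with $z$ new, and put $\lnot A(t)$ among the
side formulas. Then both premises are logical axioms.

(b) We work downward from the leaves. Consider an $\eps$-inference with
conclusion $\Sigma$ whose premises are already derived by blocks. In the case
of $\eps_0$, substitute $e$ for $z$ in the left block. By \eqref{e:crit} the
result is a block, with no more critical pairs than before. In both cases the
left block now derives $\Sigma,\lnot A(e)$. Weaken the right premise to
$\Sigma,A(e),A(t)$, and cut it with the critical axiom
$\Sigma,A(e),\lnot A(t)$. A second cut, on $A(e)$, gives $\Sigma$.

(c) Derivations in \MY{} are closed under substitution of terms for free
variables. Working downward, substitute $e$ for $z$ in the derivation of the
left premise of each $\eps_0$-inference. It becomes an $\eps_1$-inference.
\end{proof}

\section{The Replacement Lemma}

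For an $\eps$-term $e$ and a term $u$, we write $X[u/e]$ for the result of
replacing all occurrences of $e$ in $X$ by $u$. This operation preserves
logical axioms and propositional inferences. Its effect on critical formulas
is described by the following form of a lemma of Hilbert and Bernays
(cf.\ \cite[\S5]{MZ}).

\begin{lemma}[Replacement Lemma]\label{l:rep}
Let $e=g(\bar s)=\eps_xA(x)$, and let $u$ be a term.
\begin{enumerate}
\item[(a)] $A(e)[u/e]=A(u)$.
\item[(b)] Suppose $h(\bar r)\ne e$ and $g$ is not subordinate to $h$. Then
replacing $e$ by $u$ turns a critical axiom for the pair $(h(\bar r),t)$ into
a critical axiom for the pair $(h(\bar r[u/e]),\,t[u/e])$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The symbol $g$ does not occur in $A_g(a_0,\bar a)$, and $e$ does not occur
in $\bar s$. So the only occurrences of $e$ in $A_g(e,\bar s)$ are the
displayed ones.

(b) The critical formula arises by substituting $t,\bar r$ in
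$A_h(a_0,\bar a)\to A_h(h(\bar a),\bar a)$. Every $\eps$-term in the latter
formula is either $h(\bar a)$ or has a matrix subordinate to $h$. By
hypothesis, none of these terms becomes $e$ under the substitution. Hence all
occurrences of $e$ lie within the substituted terms $t,\bar r$.
\end{proof}

\begin{lemma}[Inversion Lemma]\label{l:inv}
Let $\pi$ be a block deriving $\Gamma$. Let $e=g(\bar s)=\eps_xA(x)$, where $g$
is subordinate to no critical matrix of $\pi$. Let
$(e,t_1),\dots,(e,t_n)$, $n\ge0$, be all critical pairs of $\pi$ with first
component $e$. Then we can construct
\begin{enumerate}
\item[(a)] a block $\pi^-$ deriving $\Gamma,A(t_1),\dots,A(t_n)$, whose
critical pairs are the remaining pairs of $\pi$;
\item[(b)] for every term $u$, a block $\pi^u$ deriving
$\Gamma[u/e],\lnot A(u)$, whose critical pairs result from the remaining pairs
of $\pi$ by replacing $e$ by $u$.
\end{enumerate}
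\end{lemma}

\begin{proof}
For (a), add $A(t_1),\dots,A(t_n)$ to every sequent of $\pi$. For (b), add
$\lnot A(e)$ instead. Either way, the critical axioms for $e$ become logical
axioms. In (b), now replace $e$ by $u$ throughout and apply Lemma~\ref{l:rep}.
\end{proof}

\section{The Cut-Elimination Theorem}\label{s:cut}

We state bounds in terms of the function given by $2_0^x=x$ and
$2_{i+1}^x=2^{2_i^x}$.

\begin{definition}
The matrices \emph{native} to $\Gamma$ form the least set which contains the
matrices of the $\eps$-terms occurring in $\Gamma$ and, with each matrix, all
those subordinate to it. The other matrices are \emph{foreign}. A derivation
of $\Gamma$ is \emph{pure} if all $\eps$-terms in it have matrices native to
$\Gamma$.
\end{definition}

\begin{theorem}[Cut-Elimination Theorem]\label{t:cut}
Every derivation of $\Gamma$ in \W{} or \MY{} can be transformed, by finitely
many of the steps described below, into a pure cut-free derivation of $\Gamma$
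in the same calculus. If the given derivation has $k$ $\eps$-inferences, the
resulting one has at most $2_{3k+2}^{\,k}$.
\end{theorem}

We first describe the steps and estimate how often they can be applied. Fix a
block deriving $\Gamma$, and order its critical matrices linearly. The native
ones come before the foreign ones, and within each group the weight does not
decrease. If $g$ is subordinate to $h$, then $g$ has smaller weight than $h$,
and is native if $h$ is. So $g$ precedes $h$. No step will introduce a new
critical matrix, and we keep this order throughout.

\begin{definition}
Let $\pi$ be a block with at least one critical axiom. Its \emph{leading
matrix} $g$ is its last critical matrix. Its \emph{leading term} is a longest
critical $g$-term of $\pi$, chosen in any way.
\end{definition}

Let $\pi$ be a block deriving $\Sigma$, with leading matrix $g$ and leading
term $e=\eps_xA(x)$. Let $t_1,\dots,t_n$ be the witnesses for $e$ in $\pi$.
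The Inversion Lemma applies to $e$, and no other critical $g$-term contains
$e$. Therefore:
\begin{itemize}
\item[$(*)$] The critical matrices of $\pi^-$ and of each $\pi^u$ are among
those of $\pi$. Their critical $g$-terms are those of $\pi$ other than $e$.
\end{itemize}

\paragraph{The substitution step.}
Let $\Sigma'=\Sigma\cup\Sigma[t_1/e]\cup\dots\cup\Sigma[t_n/e]$. After a
weakening, $\pi^-$ derives $\Sigma',A(t_1),\dots,A(t_n)$, and $\pi^{t_i}$
derives $\Sigma',A(t_1),\dots,A(t_{i-1}),\lnot A(t_i)$. Cuts on
$A(t_n),\dots,A(t_1)$ combine these into a single block deriving $\Sigma'$. If
$e$ does not occur in $\Sigma$, then $\Sigma'=\Sigma$. This is the step of
Hilbert and Bernays.

\paragraph{The rule step.}
Suppose $e$ occurs in $\Sigma$. Let $z$ be a new variable, and let $\Delta(z)$
consist of the formulas of $\Sigma[z/e]$ which contain $z$. Thus
$\Delta(e)\subseteq\Sigma$. Put $v=z$ if we work in \W, and $v=e$ if we work
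in \MY. Write $\Sigma_i=\Sigma,A(t_1),\dots,A(t_i)$, with $\Sigma_0=\Sigma$.
For $i=1,\dots,n$,
\[
\frac{\Sigma_{i-1},\Delta(v),\lnot A(v)\qquad\Sigma_{i-1},A(t_i)}{\Sigma_{i-1}}
\]
is a correct $\eps$-inference. Its left premise is a weakening of
$\Sigma[v/e],\lnot A(v)$, the end-sequent of $\pi^v$. Its right premise is
$\Sigma_i$, and $\Sigma_n$ is the end-sequent of $\pi^-$. We replace $\pi$ by
these $n$ inferences and weakenings, with $n$ copies of $\pi^v$ and one of
$\pi^-$ on top.

\paragraph{The purging step.}
Suppose a block deriving $\Gamma$ has no foreign critical matrix, but contains
an $\eps$-term with a foreign matrix. Replace that term by a free variable. A
foreign matrix is not subordinate to a native one, so by
Lemma~\ref{l:rep}(b) the result is a block. It still derives $\Gamma$, and has
fewer occurrences of $\eps$.

\medskip
The following count is adapted from the analysis of the first $\eps$-theorem
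by Moser and Zach \cite{MZ}.

\begin{lemma}\label{l:count}
Let $\pi_0,\pi_1,\dots$ be blocks such that $\pi_{j+1}$ is one of the blocks
produced by applying a step to $\pi_j$. Suppose that $\cc(\pi_0)\le c$ and
that $\pi_0$ has at most $m$ critical matrices, where $c,m\ge1$. Put
$c^*=2_{3m}^{\,c}$. Then $\cc(\pi_j)\le c^*$ for all $j$, and at most $mc^*$
of the steps are substitution or rule steps. Moreover,
$(c^*+1)^{mc^*}\le 2_{3m+2}^{\,c}$.
\end{lemma}

\begin{proof}
Rule steps and purging steps do not increase $\cc$. A substitution step with
$n\ge1$ witnesses turns $p$ critical pairs into at most $(n+1)(p-n)\le p^2$.
Suppose there are $p$ pairs when the matrix $g$ becomes leading. By $(*)$,
each substitution or rule step removes a critical $g$-term and adds none, and
purging does not increase their number. So $g$ ceases to be critical after at
most $p$ substitution or rule steps. Up to that point there are at most
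\[
  p^{2^p}\le 2^{2^{2p}}\le 2_3^{\,p}
\]
pairs. At most $m$ matrices ever become leading, and the first two claims
follow. Finally, $c^*\ge\max(m,16)$, and so
$(c^*+1)^{mc^*}\le 2^{(c^*)^3}\le 2_2^{\,c^*}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cut}]
By Lemma~\ref{l:block}(b), rewrite the derivation as a block with at most $k$
critical pairs, and hence at most $k$ critical matrices.

As long as the leading matrix is foreign, the leading term does not occur in
$\Gamma$. We apply the substitution step, which again gives a block deriving
$\Gamma$. By Lemma~\ref{l:count} we reach a block with no foreign critical
matrix. Finitely many purging steps then remove all foreign matrices from it.

From now on the derivation consists of a cut-free lower part with blocks on
top. Choose any of these blocks which has a critical axiom. If its leading
term occurs in its end-sequent, apply the rule step. Otherwise apply the
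substitution step. In both cases the end-sequent is unchanged and no new
matrix appears. Each step produces finitely many blocks, and by
Lemma~\ref{l:count} every chain of steps has bounded length. So the process
ends, and then no block contains a critical axiom. Gentzen's reductions remove
the cuts from these purely propositional blocks. The result is cut-free and
pure. By Lemma~\ref{l:block}(a), every intermediate stage is a derivation of
$\Gamma$ in the given calculus.

It remains to count. If $k=0$, no $\eps$-inference is introduced. Otherwise
put $c^*=2_{3k}^{\,k}$. A step contributes at most $c^*$ $\eps$-inferences to
the lower part, and produces at most $c^*+1$ blocks. By induction on $D$, if
all chains have length at most $D$, then the lower part receives at most
$(c^*+1)^D-1$ $\eps$-inferences. By Lemma~\ref{l:count} we may take $D=kc^*$,
and the total is at most $2_{3k+2}^{\,k}$.
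\end{proof}

\begin{corollary}
A sequent follows tautologically from critical formulas if and only if it has
a cut-free derivation in \W, and if and only if it has one in \MY.
\end{corollary}

\begin{proof}
A sequent follows tautologically from critical formulas just in case it is
derived by a block. Apply Lemma~\ref{l:block} and Theorem~\ref{t:cut}.
\end{proof}

\section{Lower Bounds on Pure Derivations}\label{s:lower}

The bound in Theorem~\ref{t:cut} is a tower whose height is linear in $k$. We
show that linear height is necessary for any procedure which yields pure
derivations. Let $\ell(\Gamma)$ be the number of occurrences of connectives
and of $\eps$ in $\Gamma$.

\begin{theorem}\label{t:lower}
There are sequents $\Gamma_n$, with $\ell(\Gamma_n)$ independent of $n$, and a
constant $d$ such that the following hold in \W{} and in \MY.
\begin{enumerate}
\item $\Gamma_n$ has a derivation of size $O(n)$.
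\item For $n\ge d$, every pure derivation of $\Gamma_n$, with or without cuts,
has at least $2_{n-d}^{\,0}$ $\eps$-inferences.
\end{enumerate}
\end{theorem}

We modify Orevkov's example \cite{Orevkov}, which was used for the
$\eps$-calculus in \cite[\S6]{MZ}, so that the matrices do not depend on $n$.
The language has a constant $0$, a unary function symbol $S$, and predicate
symbols $R$ and $Q$. We write $\underline n$ for $S^n0$. Let
\begin{align*}
H_1&=R(x,0,Sx),\\
H_2&=R(y_1,y_2,y_3)\land R(y_3,y_2,y_4)\to R(y_1,Sy_2,y_4),\\
H_3&=Q(v_1,v_2)\land R(0,v_2,v_3)\to Q(Sv_1,v_3),\\
E_n&=H_1\land H_2\land H_3\land Q(0,0)\to Q(\underline n,w).
\end{align*}
Let $\Phi_n$ be the existential closure of $E_n$. The sequent $\Gamma_n$
consists of the translation of $\Phi_n$, in which each $\exists x\,A(x)$ is
replaced by $A(\eps_xA(x))$. This translation is an instance of $E_n$ by nine
$\eps$-terms. All the $\Gamma_n$ are obtained from a single sequent by
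substituting $\underline n$ for a free variable. Hence $\ell(\Gamma_n)$ and
the set of native matrices do not depend on $n$. Let $m$ be the number of
these matrices.

\begin{proof}[Proof of Theorem~\ref{t:lower}]
(1) Orevkov showed that
\[
\exists z_1\dots\exists z_n\,
\bigl(R(0,0,z_1)\land R(0,z_1,z_2)\land\dots\land R(0,z_{n-1},z_n)\bigr)
\]
follows from the universal closures of $H_1$ and $H_2$ by a first-order proof
with cuts which has $O(n)$ steps; see \cite[\S6.11]{TS} and \cite[\S6]{MZ}.
With $n$ instances of $H_3$ we obtain $Q(\underline n,z_n)$, and thus a
sequent proof of $\Phi_n$ with $O(n)$ steps. Translate its formulas into the
$\eps$-calculus, as in the embedding lemma of \cite[\S4]{MZ}. A quantifier
inference with an eigenvariable disappears when the appropriate $\eps$-term is
substituted for that variable. Any other quantifier inference becomes a cut
with a critical axiom. This gives a block of size $O(n)$ deriving $\Gamma_n$.

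(2) A pure derivation with $k$ $\eps$-inferences gives a block with at most
$k$ critical pairs and at most $m$ critical matrices. Apply substitution steps
until no critical axiom is left, now allowing the end-sequent to grow. Put
$c=k+1$ in Lemma~\ref{l:count}. Each step multiplies the number of formulas in
the end-sequent by at most $c^*+1$. Since $E_n$ contains no $\eps$, all these
formulas remain instances of $E_n$. We obtain a tautological sequent
consisting of at most $2_{3m+2}^{\,k+1}$ instances of $E_n$. It remains
tautological when all maximal $\eps$-terms and all free variables are replaced
by $0$. The terms in it are then numerals.

Let $I$ be the set of numbers $i$ such that $\underline i$ is substituted for
$x$ in one of these instances. Interpret $R$ and $Q$ in $\mathbb N$ by
\begin{align*}
R(i,j,l)&\iff l=i+2^j\text{ and }[i,l)\subseteq I,\\
Q(j,l)&\iff l=2_j^{\,0}\text{ and }[0,l)\subseteq I.
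\end{align*}
Then $Q(0,0)$ and all instances of $H_2$ and $H_3$ are true, and so are the
instances of $H_1$ which appear in the sequent. Some member of the sequent is
true, so $Q(n,l)$ holds for some $l$. It follows that
$2_n^{\,0}\le|I|\le 2_{3m+2}^{\,k+1}$. For $n\ge 3m+3$ this gives
$k+1\ge 2_{n-3m-2}^{\,0}$, and hence $k\ge 2_{n-3m-3}^{\,0}$. Take $d=3m+3$.
\end{proof}

\section{Short Cut-Free Derivations}\label{s:short}

The witness $t$ of an $\eps$-inference is arbitrary. A single inference can
therefore bring any number of foreign $\eps$-terms into its right premise, and
these terms can be used to imitate cuts. Benzm\"uller, Brown and Kohlhase
\cite{BBK} have studied a similar simulation of cut in higher-order logic. In
our calculi the left premise gains no such terms, and the leftmost branch of
the derivation needs a separate argument.

\begin{theorem}\label{t:short}
Suppose $\Gamma$ has a derivation of size $N$ in \W{} or \MY, and let
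$\ell=\ell(\Gamma)$. Then in both calculi $\Gamma$ has a cut-free derivation
of size $O(\ell N)+2^{O(\ell)}$.
\end{theorem}

\begin{lemma}\label{l:carry}
Suppose $\Gamma$ contains an $\eps$-term and is derived by a block of size
$N$. There is a term $u$ such that every sequent $\Sigma\supseteq\Gamma$ in
which $u$ occurs has a cut-free derivation of size $O(N)$ in \W.
\end{lemma}

\begin{proof}
As there is an $\eps$-term, there is an atomic formula $P(a)$ in which $a$
occurs. For each cut formula $C$ of the block, put
\[
A_C(x)=C\lor(P(x)\land\lnot P(x)),\qquad e_C=\eps_xA_C(x).
\]
Let $u=\eps_y\bigl(P(y)\lor\bigvee_CP(e_C)\bigr)$, so that every $e_C$ occurs
in $u$. Add $\Sigma$ to every sequent of the block, and derive the critical
axioms as in Lemma~\ref{l:block}(a).

Consider a cut with premises $\Theta,C$ and $\Theta,\lnot C$. Since
$\Sigma\subseteq\Theta$, some $D\in\Theta$ contains $e_C$. For a new variable
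$z$,
\[
\frac{\Theta,D[z/e_C],\lnot A_C(z)\qquad\Theta,A_C(a)}{\Theta}
\]
is an $\eps_0$-inference. Its left premise follows from $\Theta,\lnot C$, and
its right premise from $\Theta,C$, by a bounded number of propositional
inferences other than cut. Replace every cut in this way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:short}]
By Lemma~\ref{l:block}, $\Gamma$ is derived by a block of size $O(N)$, and it
suffices to find the cut-free derivation in \W.

We define derivable sequents $\Sigma_0=\Gamma,\Sigma_1,\dots$ as follows. If
$\Sigma_j$ contains $\eps$-terms, choose among them a term $e_j=\eps_xA_j(x)$
whose matrix $g$ has maximal weight. Let $z_j$ be a new variable, and put
\[
  \Sigma_{j+1}=\Sigma_j[z_j/e_j],\ \lnot A_j(z_j).
\]
By Theorem~\ref{t:cut} and Lemma~\ref{l:block}(b), $\Sigma_j$ is derived by a
block whose critical matrices are native to $\Sigma_j$. These have weight at
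most that of $g$, so $g$ is subordinate to none of them. By
Lemma~\ref{l:inv}(b), $\Sigma_{j+1}$ is derivable.

The replacement deletes at least one occurrence of $e_j$. The formula
$\lnot A_j(z_j)$ has one $\eps$ fewer and one connective more than $e_j$. So
for some $r\le\ell$ the sequent $\Sigma_r$ contains no $\eps$, and it has at
most $2\ell$ connectives. A pure derivation of $\Sigma_r$ is propositional.
Hence $\Sigma_r$ is a tautology, and has a cut-free derivation of size
$2^{O(\ell)}$. If $r=0$ we are done.

Otherwise let $u$ be the term given by Lemma~\ref{l:carry}. For $j<r$,
\[
\frac{\Gamma,\Sigma_j,\Sigma_{j+1}\qquad\Gamma,\Sigma_j,A_j(u)}{\Gamma,\Sigma_j}
\]
is an $\eps_0$-inference with eigenvariable $z_j$. Its right premise includes
$\Gamma$ and contains $u$, so it has a cut-free derivation of size $O(N)$. Its
left premise is a weakening of $\Gamma,\Sigma_{j+1}$. These $r$ inferences
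lead from the derivation of $\Sigma_r$ down to $\Gamma$.
\end{proof}

The second summand cannot be replaced by a polynomial. A cut-free derivation
of a sequent without $\eps$ is propositional, and propositional cuts can give
an exponential speed-up \cite{Statman}.

\begin{corollary}
In \W{} and in \MY, the sequents $\Gamma_n$ have cut-free derivations of size
$O(n)$, but no pure derivations of size elementary in $n$.
\end{corollary}

\begin{proof}
Combine Theorems~\ref{t:lower} and~\ref{t:short}.
\end{proof}

\section{Cut Elimination with Identity}\label{s:id}

We write $\bar s\ne\bar t$ for the list of formulas $\lnot(s_i=t_i)$. The
\emph{basic identity axioms} are the sequents
\[
\text{(I1)}\ \ \Gamma,\,t=t\qquad
\text{(I2)}\ \ \Gamma,\,\bar s\ne\bar t,\,\lnot P(\bar s),\,P(\bar t)\qquad
\text{(I3)}\ \ \Gamma,\,\bar s\ne\bar t,\,f(\bar s)=f(\bar t).
\]
Here $P$ is a predicate symbol, possibly $=$, and $f$ is a function symbol or
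a matrix. In (I3) we assume that the lists $\bar s$ and $\bar t$ differ, since
otherwise the axiom is of the form (I1). Symmetry and transitivity of identity
follow from (I1) and (I2). For any formula $B(\bar a)$, the \emph{Leibniz
sequent} $\bar s\ne\bar t,\lnot B(\bar s),B(\bar t)$ follows from the basic
axioms, where (I3) is needed only for symbols occurring in $B(\bar a)$.

\begin{definition}
An \emph{identity axiom} is a sequent containing a set of atomic and negated
atomic formulas which can be derived from logical and basic identity axioms by
the propositional rules. The calculus $\MY^{=}$ is \MY{} together with all
identity axioms.
\end{definition}

With cut, $\MY^{=}$ derives exactly the theorems of the $\eps$-calculus with
identity. The identity axioms are closed under atomic cuts. Hence Gentzen's
reductions remove the cuts from any derivation without $\eps$-inferences. In
this section blocks may also use basic identity axioms.

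\begin{theorem}
Every derivation in $\MY^{=}$ can be transformed step by step into a cut-free
derivation of the same sequent.
\end{theorem}

\begin{proof}
Derive the identity axioms from basic ones, and rewrite the derivation as a
block as in Lemma~\ref{l:block}(b). Order its critical matrices by weight. Let
$\pi$ be a block deriving $\Sigma$. If $\pi$ has no critical axiom, Gentzen's
reductions apply. Otherwise let $g$ be its leading matrix. Call a $g$-term
\emph{active} if it is critical, or is one of the two terms $f(\bar s)$,
$f(\bar t)$ displayed in an axiom (I3) of $\pi$ with $f=g$. Let $p$ be the
number of active terms which do not occur in $\Sigma$, and $q$ the number of
critical $g$-terms. We use induction on $(g,p,q)$, ordered lexicographically.

Suppose $p=0$. Then we apply the rule step. In \MY{} it only adds side
formulas to $\pi$, so identity axioms are preserved. The end-sequents of the
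new blocks include $\Sigma$. Hence $p$ remains $0$, and $q$ decreases.

Suppose $p>0$. Let $e=g(\bar s)$ be a longest active term which does not occur
in $\Sigma$. Then $e$ is not a proper subterm of any active term. Replacing
$e$ by another term therefore leaves the other active terms unchanged. It also
preserves all basic identity axioms, except the axioms (I3) in which $e$ is
one of the two displayed terms. Let $e_i=g(\bar s_i)$, $i=1,\dots,r$, be the
terms paired with $e$ in those axioms. Let $F_i$ be the conjunction of the
equations between $\bar s$ and $\bar s_i$. The term $e$ does not occur in
$F_i$.

For each $i$, replace $e$ by $e_i$ in $\pi$, and add $\bar s\ne\bar s_i$ to
every sequent. By Lemma~\ref{l:rep}(b), the critical axioms for terms other
than $e$ remain critical axioms. Two kinds of leaves need repair.
\begin{enumerate}
\item A critical axiom for $e$ becomes a sequent containing
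\[
\bar s\ne\bar s_i,\quad\lnot A_g(t',\bar s),\quad A_g(e_i,\bar s)
\]
for some term $t'$. This follows from the critical axiom
$\lnot A_g(t',\bar s_i),A_g(e_i,\bar s_i)$ and two Leibniz sequents for
$A_g(a_0,\bar a)$. These do not require (I3) for $g$.
\item An axiom (I3) pairing $e$ with $e_j$ becomes a sequent containing, up to
symmetry, $\bar s\ne\bar s_i$, $\bar s\ne\bar s_j$ and $e_i=e_j$. This follows
by symmetry and transitivity from the axiom (I3) for $e_i$ and $e_j$, or from
(I1) if $i=j$.
\end{enumerate}
We thus obtain a block deriving $\Sigma,\lnot F_i$.

Next, add $F_1,\dots,F_r$ to every sequent of the original block $\pi$. The
axioms (I3) displaying $e$ now follow from propositional logic and symmetry.
Once they are so derived, replacing $e$ preserves all remaining identity
axioms. If $e$ is critical, we can therefore apply the substitution step at
$e$. It leaves the end-sequent $\Sigma,F_1,\dots,F_r$ unchanged, since $e$
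does not occur there.

Cuts on $F_r,\dots,F_1$ combine these blocks into a block deriving $\Sigma$.
It has no new critical matrix, and its active $g$-terms are among those of
$\pi$ other than $e$. So $g$ is no longer critical, or $p$ has decreased.
\end{proof}

\section{Conclusion and Further Work}

The calculi of Wessels and of Mints and Yasuhara both admit syntactic cut
elimination. The side condition on the $\eps$-rule causes no difficulty once
the terms are treated in a suitable order, because a term which violates it
can be replaced without changing the sequent. On the other hand,
Theorem~\ref{t:short} shows that the mere absence of cuts is a weak
restriction in these calculi. The property which plays the part of the
subformula property is purity, and it has the same hyperexponential cost as
cut elimination in predicate logic.

Our steps operate on whole subderivations, in the manner of inversion lemmas,
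and are applied in a prescribed order. We do not know whether they can be
decomposed into a strongly normalizing system of local reductions. Nor have we
treated Ackermann's axiom of extensionality. It links terms with different
matrices, and the order used here does not deal with such links.

\end{document}
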